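\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Sharp limits on the mean spin entanglement and Bell violation of massive particles under Lorentz transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much a Lorentz transformation can change the entanglement of Foldy-Wouthuysen mean spins when the momentum wave function is arbitrary. For every state of two Dirac particles, the concurrences in two frames obey $|\arcsin C'-\arcsin C|\le\Omega_A+\Omega_B$, where $\Omega_A$ and $\Omega_B$ are the largest Wigner angles at the mean energies. No further restriction exists, and the bound extends to any number of particles of any spin. We also classify the spin states that a boost can produce from a Bell state, at every rapidity and speed limit, by a single inequality for their eigenvalues. This gives the exact region of concurrence and Bell parameter, and shows that the two are not monotonically related. A singlet is entangled in every frame if the mean energy per particle is at most $(7-4\sqrt2)m$, and it violates the Bell inequality in every frame up to about $1.173\,m$. Both thresholds are optimal.
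\end{abstract}

\maketitle

\section{Introduction}

Entangled spins of massive particles are a basic resource of quantum information \cite{Nielsen}. A change of inertial frame rotates each spin by an angle that depends on the momentum of its particle. An observer who does not resolve the momenta therefore finds a spin state that depends on the frame \cite{Peres}. It is natural to ask how large this effect can be, and which spin states it can produce.

Gingrich and Adami \cite{Gingrich} showed that a boost exchanges entanglement between spins and momenta. Jordan, Shaji and Sudarshan \cite{Jordan} gave states with two momentum branches in which a Bell state becomes separable. Choi, Hur and Kim \cite{Choi} formulated the problem for Dirac particles with the mean spin operator. For one family of states, in the limit of infinite momentum and rapidity, they reported a monotonic relation between the concurrence and the maximal Bell parameter, and they expected the same for other states. Palge {\it et al.} \cite{Palge1,Palge2} followed the orbits of boosted spin states for selected discrete and Gaussian momentum distributions. Recently Churilov \cite{Churilov} characterized the one-particle channels generated by inversion-symmetric transverse momenta at a fixed Wigner angle. Hance and Campos Delgado \cite{Hance} found where a singlet with isotropic Gaussian packets stops violating the Bell inequality. Each of these results concerns a restricted class of momentum states.

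In this letter we allow arbitrary momentum states and finite rapidities, and obtain three results which to our knowledge are new. The first, Eq.~(\ref{law}), is the exact relation between the concurrences in two frames. It needs only the mean energies, and it covers mixed states and initial spin-momentum correlations. The second, Eq.~(\ref{class}), classifies all boosted Bell states and gives the region (\ref{region}) that replaces the curve of Ref.~\cite{Choi}. The third, Eq.~(\ref{bellmin}), is the least Bell parameter at given mean energies. The optimal thresholds (\ref{thresholds}) follow from these.

We use natural units and consider distinguishable free particles of positive energy. For the Dirac Hamiltonian $\mathcal H_D=\beta m+\bm\alpha\cdot{\bf P}$ the mean spin operator is $\frac12U_{FW}^\dagger\bm\sigma U_{FW}$, where $U_{FW}$ is the Foldy-Wouthuysen transformation \cite{Foldy}. In the basis of its positive-energy eigenspinors, a state is a two-component function of ${\bf p}$ and the mean spin acts as $\frac12\bm\sigma$ \cite{Note}.

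A spatial rotation acts on the spins as a fixed local unitary, so it suffices to study a boost of rapidity $\xi>0$ along the $x_3$ axis. The boost relabels the momentum unitarily and multiplies the spinor by the Wigner matrix. Let ${\bf p}$ have polar angles $(\theta,\phi)$, and put
\begin{equation}
\gamma=\frac Em,\qquad \tau=\tanh\frac\xi2,\qquad u=\sqrt{\frac{\gamma-1}{\gamma+1}} .
\end{equation}
The matrix of Refs.~\cite{Gingrich,Choi} can then be written as
\begin{eqnarray}
W({\bf p})&=&\cos\alpha+i\sin\alpha\;{\bf n}\cdot\bm\sigma,\label{W}\\
\alpha&=&\arg(1+\tau u\,e^{i\theta}),\nonumber\\
{\bf n}&=&(-\sin\phi,\cos\phi,0).\nonumber
\end{eqnarray}
The point $1+\tau ue^{i\theta}$ moves on a circle of radius $\tau u<1$ about $1$. Hence at fixed energy $\alpha$ takes exactly the values in $[0,\Omega(\gamma)/2]$, where
\begin{equation}
\sin\frac{\Omega(\gamma)}2=\tanh\frac\xi2\,\sqrt{\frac{\gamma-1}{\gamma+1}} .
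\label{Omega}
\end{equation}
The angle $\Omega<\pi$ is the known maximal Wigner angle \cite{Giulini}. The axis ${\bf n}$ can be any unit vector in the $x_1x_2$ plane, independently of $\alpha$.

Consider $N\ge2$ particles with masses $m_i$ and spins $j_i\ge\frac12$. For higher spin we use the canonical spin, which transforms with the spin-$j_i$ representation of $W$. After purification by an ancilla, any state is a unit vector $\Psi({\bf p}_1,\dots,{\bf p}_N)$. Let $\mathcal W$ be the product of the Wigner matrices of all particles. The relabeling of momenta does not affect the trace over them. The spin states $\rho$ and $\rho'$ in the old and new frames are thus the partial traces of $\Psi\Psi^\dagger$ and $(\mathcal W\Psi)(\mathcal W\Psi)^\dagger$ over momenta and ancilla.

As in Ref.~\cite{Choi}, we also admit states with finitely many sharp momenta. Since $W$ is continuous, their spin states and mean energies are limits of those of narrow wave packets. Below, ``attained'' refers to this larger class unless normalizable states are specified.

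We first bound the distance between $\rho$ and $\rho'$. Let $\gamma_i=\langle E_i\rangle/m_i$ be the mean Lorentz factors in the old frame, and define
\begin{equation}
\Omega_i=\Omega(\gamma_i),\qquad \Theta=\sum_ij_i\Omega_i .
\end{equation}
At each momentum $\cos\alpha\ge f(\gamma)$, with
\begin{equation}
f(\gamma)=\cos\frac{\Omega(\gamma)}2=\left(1-\tau^2+\frac{2\tau^2}{\gamma+1}\right)^{1/2}.
\end{equation}
We have $f'=-\tau^2/[(\gamma+1)^2f]$, and $(\gamma+1)^4f^2=(1-\tau^2)(\gamma+1)^4+2\tau^2(\gamma+1)^3$ increases with $\gamma$. So $f$ is convex, and Jensen's inequality gives
\begin{equation}
\langle\cos\alpha_i\rangle\ge\cos(\Omega_i/2).
\label{jensen}
\end{equation}

Represent spin $j_i$ by the symmetric states of $2j_i$ spins $\frac12$ that share the momentum ${\bf p}_i$. Then $\mathcal W$ is a product of factors $W({\bf p}_i)$, with $2j_i$ factors for particle $i$. None of them changes the momentum distribution, and $W+W^\dagger=2\cos\alpha$. Apply them one at a time. By Eq.~(\ref{jensen}), each factor moves the current unit vector $\Phi$ through an angle
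\begin{equation}
\arccos{\rm Re}\,(\Phi,W\Phi)=\arccos\langle\cos\alpha_i\rangle\le\Omega_i/2 .
\end{equation}
By the triangle inequality on the unit sphere, the angle between $\Psi$ and $\mathcal W\Psi$ is at most $\Theta$.

The Bures angle $D(\rho,\rho')=\arccos{\rm Tr}(\sqrt\rho\,\rho'\sqrt\rho)^{1/2}$ is a metric. By Uhlmann's theorem it does not exceed the angle between any two purifications \cite{Nielsen}. Hence $D(\rho,\rho')\le\Theta$. Let $\eta(\rho)$ be the least Bures angle between $\rho$ and a separable state, so that $\sin^2\eta$ is the geometric measure of entanglement \cite{Streltsov}. The triangle inequality gives
\begin{equation}
|\eta(\rho')-\eta(\rho)|\le\Theta .
\label{general}
\end{equation}
This use of an angle metric is borrowed from quantum speed limits, which have been related to entanglement in Refs.~\cite{Rudnicki,Saleem}.

For two qubits $\cos^2\eta=\frac12(1+\sqrt{1-C^2})$ \cite{Wei,Streltsov}, where $C$ is the concurrence \cite{Wootters}. That is, $C=\sin2\eta$. For two Dirac particles $A$ and $B$ we have $\Theta=(\Omega_A+\Omega_B)/2$, and we arrive at the first result. {\it At given rapidity and mean energies, a pair $C,C'\in[0,1]$ of concurrences in the two frames is attained if and only if}
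\begin{equation}
|\arcsin C'-\arcsin C|\le\Omega_A+\Omega_B .
\label{law}
\end{equation}

It remains to prove the ``if'' part. We show for all $N$ and $j_i$ that every pair of values of $\eta$ in $[0,\pi/4]$ allowed by Eq.~(\ref{general}) is attained, using two-branch states like those of Ref.~\cite{Jordan}. Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ have all spins maximal along $+x_2$ and $-x_2$, and put
\begin{equation}
|\chi_\delta\rangle=(e^{i\delta}|{\Uparrow}\rangle+e^{-i\delta}|{\Downarrow}\rangle)/\sqrt2 .
\end{equation}
Give particle $i$ the energy $\gamma_im_i$ and a polar angle $\theta_i$. If all azimuths are $0$, the boost sends $\chi_\delta$ to $\chi_{\delta+\kappa}$, where $\kappa=\sum_i2j_i\alpha_i$. If all are $\pi$, it sends $\chi_\delta$ to $\chi_{\delta-\kappa}$. The choice of the $\theta_i$ makes $\kappa$ any number in $[0,\Theta]$.

Mix the two momentum configurations equally, with spin state $\chi_\delta$ in one and $\chi_{-\delta}$ in the other. The reduced spin state is
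\begin{equation}
\rho_\delta=\cos^2\!\delta\,|\chi_0\rangle\langle\chi_0|+\sin^2\!\delta\,|\chi_{\pi/2}\rangle\langle\chi_{\pi/2}| .
\end{equation}
It is boosted to $\rho_{\delta+\kappa}$ or $\rho_{\delta-\kappa}$, according to which configuration carries $\chi_\delta$. Let $0\le\delta\le\pi/4$. The state $\rho_{\pi/4}$ is separable and lies at Bures angle $\pi/4-\delta$ from $\rho_\delta$. Conversely, a separable state has squared overlap at most $\frac12$ with $\chi_0$. It lies at angle at least $\pi/4$ from $\rho_0$, and so at least $\pi/4-\delta$ from $\rho_\delta$. Thus $\eta(\rho_\delta)=\pi/4-\delta$, which completes the proof.

We now turn to two Dirac particles whose spin state in the old frame is one of the four Bell states. The spin state is pure, so it is uncorrelated with the momenta. The momentum state is arbitrary, and may be entangled or mixed. Suppose for the moment that it is supported where both Lorentz factors are at most $\gamma_{\max}>1$, and write
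\begin{equation}
\Omega=\Omega(\gamma_{\max}),\qquad c=\cos^2\frac\Omega2,\qquad s=\sin^2\frac\Omega2 .
\end{equation}
Each Bell state is obtained from the singlet $\Psi_-$ by at most one Pauli matrix on particle $B$. Conjugating Eq.~(\ref{W}) by a Pauli matrix preserves $\alpha$ and maps the circle of axes ${\bf n}$ onto itself. It is therefore enough to treat the singlet. For the singlet itself the direction of the boost is arbitrary.

At fixed momenta the boost produces the spin state $(W_AW_B^\dagger\otimes1)\Psi_-$. Write
\begin{equation}
W_AW_B^\dagger=q_0+i(q_1\sigma_1+q_2\sigma_2+q_3\sigma_3),
\end{equation}
where $q$ is a unit vector in $\mathbb R^4$. In the orthonormal basis $\Psi_-$, $i(\sigma_k\otimes1)\Psi_-$, the state $\rho'$ is the real matrix
\begin{equation}
M=\langle qq^T\rangle ,
\end{equation}
averaged over the momentum distribution. Local unitaries act on this basis as the whole group $SO(4)$ \cite{Hill,Soo}. Hence $\rho'$ is locally equivalent to a mixture of the four Bell states, whose weights are the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$ of $M$.

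To find the possible vectors $q$, write $W_A=e^{i\alpha{\bf n}\cdot\bm\sigma}$ and $W_B^\dagger=e^{i\beta{\bf n}'\cdot\bm\sigma}$. Let $\zeta$ be the angle from ${\bf n}$ to ${\bf n}'$ in the $x_1x_2$ plane. Multiplication gives
\begin{equation}
q_0+iq_3=\cos\alpha\cos\beta-\sin\alpha\sin\beta\,e^{i\zeta}.
\label{circle}
\end{equation}
As $\zeta$ varies, this point traces the circle with diameter $[\cos(\alpha+\beta),\cos(\alpha-\beta)]$. For $\alpha,\beta\le\Omega/2$ all these circles lie in the disk with diameter $[\cos\Omega,1]$, and those with $\alpha=\beta$ fill it. A common rotation of ${\bf n}$ and ${\bf n}'$ rotates $(q_1,q_2)$ and fixes $q_0+iq_3$. The set of possible vectors is therefore exactly
\begin{equation}
Q_\Omega=\{q\in S^3:\ (q_0-c)^2+q_3^2\le s^2\}.
\label{Q}
\end{equation}

This leads to the second result, in which $(x)_+=\max(x,0)$. {\it A probability vector $\lambda_1\ge\dots\ge\lambda_4$ is attained as the spectrum of a boosted Bell state if and only if}
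\begin{equation}
\lambda_4+\left(\cos^2\frac\Omega2-\sqrt{\lambda_1}\right)_+^2\le\sin^4\frac\Omega2 .
\label{class}
\end{equation}
{\it Six momentum pairs suffice. If the inequality is strict and $\lambda_4>0$, a normalizable pure state gives exactly this spectrum.}

For necessity, average the inequality in Eq.~(\ref{Q}) and use $\langle q_0\rangle\le\sqrt{M_{00}}$. This gives
\begin{equation}
M_{33}+\left(c-\sqrt{M_{00}}\right)^2\le s^2 .
\end{equation}
Equation (\ref{class}) follows because $\lambda_4\le M_{33}$ and $M_{00}\le\lambda_1$.

For sufficiency, note that at $\Omega=\pi/2$ every spectrum satisfies Eq.~(\ref{class}), since $\lambda_4\le\frac14\le\lambda_1$. The set $Q_\Omega$ grows with $\Omega$, so we may assume $\Omega\le\pi/2$, that is, $c\ge\frac12$. Let $y$ be the point of $[\sqrt{\lambda_3},\sqrt{\lambda_1}]$ nearest to $c$. We claim that
\begin{equation}
(y-c)^2+\lambda_4\le s^2 .
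\label{y}
\end{equation}
If $c\ge\sqrt{\lambda_3}$, this is Eq.~(\ref{class}). Otherwise $y=\sqrt{\lambda_3}>c$ and $\lambda_4\le1-3y^2$. With $s=1-c$ we then find
\begin{eqnarray}
(y-c)^2+\lambda_4-s^2&\le&2c-2cy-2y^2\nonumber\\
&\le&2c(1-2c)\le0 ,
\end{eqnarray}
which proves the claim.

Since $\lambda_3\le y^2\le\lambda_1$, there is a real symmetric $3\times3$ matrix $K$, with indices $0,1,2$, which has eigenvalues $\lambda_1,\lambda_2,\lambda_3$ and $K_{00}=y^2$. We decompose it by a standard device \cite{Sturm}. Put $h={\rm Tr}K=1-\lambda_4$ and $J={\rm diag}(h,0,0)-y^2I$. The matrix $K^{1/2}JK^{1/2}$ is traceless, so its diagonal vanishes in some orthonormal basis $f_k$. Indeed, a traceless quadratic form vanishes on some unit vector, and it is again traceless on the orthogonal complement. The vectors $v_k=K^{1/2}f_k$ satisfy
\begin{equation}
\sum_kv_kv_k^T=K,\qquad h\,(v_k)_0^2=y^2|v_k|^2 .
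\end{equation}
Discard zero vectors and choose signs so that $(v_k)_0\ge0$. The unit vectors
\begin{equation}
q^{k\pm}=\left(\sqrt h\,v_k/|v_k|,\ \pm\sqrt{\lambda_4}\right)
\end{equation}
have $q_0=y$, so they belong to $Q_\Omega$ by Eq.~(\ref{y}). With weights $|v_k|^2/2h$ they give $M=K\oplus\lambda_4$. A superposition of the corresponding momentum pairs has the required spectrum.

Finally, let the inequality be strict and $\lambda_4>0$. Carry out the construction with a slightly smaller $\Omega$. Since $q_3\ne0$, the $q^{k\pm}$ are then interior points of $Q_\Omega$ in $S^3$. They span $\mathbb R^4$ because $M>0$. The matrices obtained from normalizable momentum wave functions form a convex set, whose closure contains $qq^T$ for every $q\in Q_\Omega$. If $M$ were outside this set, a separating hyperplane would give a symmetric $H\ne0$ with ${\rm Tr}\,HM=0$ and $q^THq\ge0$ on $Q_\Omega$. Each $q^{k\pm}$ would be an interior zero of this nonnegative form, so $Hq^{k\pm}=0$. This forces $H=0$, a contradiction, and the proof is complete.

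Equation (\ref{class}) fixes the range of every quantity that is invariant under local unitaries. It also shows that all Bell-diagonal states occur, up to local unitaries, exactly when $\Omega\ge\pi/2$.

We next apply it to the Bell inequality of Clauser, Horne, Shimony and Holt \cite{CHSH}. Let $\mathcal B$ be the Bell parameter, maximized over the directions of the mean spin measurements. We assign the outcomes $\pm1$, so that the local bound is $2$. Then $\mathcal B=2\sqrt{t_1^2+t_2^2}$, where $t_1$ and $t_2$ are the two largest singular values of the spin correlation matrix \cite{Horodecki}. For a Bell-diagonal state they are $(\lambda_1-\lambda_4)\pm(\lambda_2-\lambda_3)$, and so
\begin{eqnarray}
C&=&(2\lambda_1-1)_+,\nonumber\\
\mathcal B&=&2\sqrt2\sqrt{(\lambda_1-\lambda_4)^2+(\lambda_2-\lambda_3)^2}.
\label{CB}
\end{eqnarray}
For $C>0$ put $F=(1+C)/2$ and
\begin{equation}
\ell=\min\left\{\frac{1-F}3,\ s^2-\left(c-\sqrt F\right)_+^2\right\}.
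\end{equation}
{\it A pair $(C,\mathcal B)$ with $C>0$ is attained by a boosted Bell state if and only if $\sqrt F\ge\cos\Omega$ and}
\begin{equation}
2\sqrt2\,(F-\ell)\le\mathcal B\le2\sqrt{1+C^2}.
\label{region}
\end{equation}
Indeed, the allowed spectra with $\lambda_1=F$ are those with $0\le\lambda_4\le\ell$. They form a convex set, which is nonempty exactly when $\sqrt F\ge c-s=\cos\Omega$. By Eq.~(\ref{CB}), $\mathcal B$ is least at $\lambda_4=\ell$, $\lambda_2=\lambda_3$, and greatest at $\lambda_3=\lambda_4=0$. All intermediate values occur by continuity.

The upper curve in Eq.~(\ref{region}) is the general two-qubit bound \cite{Verstraete}. The lower curve depends on the boost and on the speed limit. The interval has positive length for every attainable $0<C<1$, however small the rapidity is. So the concurrence does not determine the Bell parameter.

The states of Ref.~\cite{Choi} contain two momentum pairs and give $\rho'$ of rank at most two. They therefore obey $\mathcal B=2\sqrt{1+C^2}$ for all momenta, angles and rapidities. This explains the monotonic relation found there, but it also corrects the reported values, since $\mathcal B$ never falls below $2$ on this family. In particular, the equal mixture of $\Psi_-$ and $\Phi_+$ has $\langle\sigma_2\otimes\sigma_2\rangle=-1$ and $\mathcal B=2$, rather than $0$.

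Monotonicity fails even for a single state. Take a singlet in an equal superposition of the pairs $({\bf p},-{\bf p})$, with ${\bf p}$ along $\pm x_1$ and $\pm x_2$ and $u=\frac34$. A pair transverse to the boost gives $q_0=(1-\tau^2u^2)/(1+\tau^2u^2)$, and a longitudinal pair gives $q_0=1$. A boost along $x_3$ with $\tau=\frac49$ produces the spectrum $(\frac{16}{25},\frac9{50},\frac9{50},0)$, so
\begin{equation}
C=0.28,\qquad \mathcal B\simeq1.81 .
\end{equation}
A boost along $x_1$ with $\tau=\frac89$ produces $(\frac{97}{169},\frac{72}{169},0,0)$, so
\begin{equation}
C\simeq0.15,\qquad \mathcal B\simeq2.02 .
\end{equation}
Only the observer who sees less entanglement sees a violation. By continuity the same holds for narrow wave packets.

We now drop the speed limit and return to the mean energies, with $\Theta=(\Omega_A+\Omega_B)/2$. The third result is the following. {\it If $\cos\Theta\ge1/\sqrt3$, the least Bell parameter of a boosted Bell state, over all momentum states with the given mean energies, is}
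\begin{equation}
\mathcal B_{\min}=2\sqrt2\,\cos^2\Theta .
\label{bellmin}
\end{equation}

To prove it, note from Eq.~(\ref{CB}) that
\begin{equation}
\mathcal B\ge2\sqrt2\,(M_{00}-M_{33})=2\sqrt2\,\langle q_0^2-q_3^2\rangle .
\label{Blow}
\end{equation}
Put $X=\cos\alpha\cos\beta$, $Y=\sin\alpha\sin\beta$, $z=\cos\zeta$ and $k=\cos\Theta$. By Eq.~(\ref{circle}), $q_0^2-q_3^2=X^2-Y^2-2XYz+2Y^2z^2$. We claim that
\begin{equation}
q_0^2-q_3^2\ge2k(X-Y)-k^2 .
\label{tangent}
\end{equation}
If $X\ge2Y$, the minimum of the left side over $|z|\le1$ is $(X-Y)^2$, and the claim is clear. If $X<2Y$, the minimum is $X^2/2-Y^2$. The difference of the two sides is then at least $\frac12(2k-X)^2-(Y-k)^2$, so it suffices to show
\begin{equation}
2k-X\ge\sqrt2\,|Y-k| .
\end{equation}
Since $X,Y\ge0$ and $X+Y\le1$, the point $(X,Y)$ lies in the triangle with vertices $(0,0)$, $(\frac23,\frac13)$ and $(0,1)$. The last inequality defines a convex set, and it holds at all three vertices for $k\ge\sqrt2-1$. This proves Eq.~(\ref{tangent}).

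Regard $1$, $e^{i\alpha}$ and $e^{i(\alpha+\beta)}$ as unit vectors in the $L^2$ space of the momentum distribution. By Eq.~(\ref{jensen}), the successive angles between them are at most $\Omega_A/2$ and $\Omega_B/2$. Hence $\langle X-Y\rangle=\langle\cos(\alpha+\beta)\rangle\ge k$, and Eqs.~(\ref{Blow}) and (\ref{tangent}) give $\mathcal B\ge2\sqrt2\,k^2$.

For equality, take $\alpha=\Omega_A/2$, $\beta=\Omega_B/2$ and ${\bf n}'={\bf n}$, with ${\bf n}$ along $\pm x_1$ and $\pm x_2$ with equal weights. The spectrum is
\begin{equation}
\left(\cos^2\Theta,\ \tfrac12\sin^2\Theta,\ \tfrac12\sin^2\Theta,\ 0\right).
\label{worst}
\end{equation}
It is in decreasing order for $\cos^2\Theta\ge\frac13$, and Eq.~(\ref{CB}) gives Eq.~(\ref{bellmin}). The same state has $C=(\cos2\Theta)_+$, the least concurrence permitted by Eq.~(\ref{law}).

These results settle the energy up to which spin correlations survive in all frames. Let both mean Lorentz factors be at most $\gamma$, so that $\Theta\le\Omega(\gamma)$. With $\Gamma=\cosh\xi$, Eq.~(\ref{Omega}) reads
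\begin{equation}
\sin^2\frac\Omega2=\frac{\Gamma-1}{\Gamma+1}\cdot\frac{\gamma-1}{\gamma+1}.
\label{symmetric}
\end{equation}
By Eq.~(\ref{law}), every maximally entangled spin state stays entangled if $\Omega<\pi/4$. By Eq.~(\ref{bellmin}), a singlet keeps $\mathcal B>2$ if $\cos\Omega>2^{-1/4}$. The first factor in Eq.~(\ref{symmetric}) is less than $1$. The two conditions therefore hold in every frame when $\gamma\le\gamma_C$ and $\gamma\le\gamma_{\mathcal B}$, respectively, where
\begin{eqnarray}
\gamma_C&=&7-4\sqrt2\simeq1.343,\nonumber\\
\gamma_{\mathcal B}&=&\frac{3-2^{-1/4}}{1+2^{-1/4}}\simeq1.173 .
\label{thresholds}
\end{eqnarray}
Above either threshold, a finite boost takes $\Omega$ slightly past its critical value. The spectrum (\ref{worst}) then has $\lambda_1<\frac12$ or $\mathcal B<2$. These strict inequalities persist for narrow packets, so both thresholds are optimal among normalizable states.

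Equation (\ref{symmetric}) is symmetric in $\Gamma$ and $\gamma$, so the same numbers are optimal thresholds for the observer. Below about $0.668$ of the speed of light, no observer can see a Bell pair as separable, whatever its wave function. Below about $0.523$, every observer sees a singlet violate the Bell inequality. For comparison, the isotropic packets of Ref.~\cite{Hance} lose the violation at $\langle\sin^2\alpha\rangle\simeq0.159$. The correlated momenta behind Eq.~(\ref{worst}) lose it already at $\frac12(1-2^{-1/4})\simeq0.080$.

In summary, we have found the exact relation between the mean spin concurrences in two inertial frames, for all states with given mean energies, and we have extended the bound to many particles of arbitrary spin. We have classified the boosted Bell states by one eigenvalue inequality. The classification gives the full region of concurrence and Bell parameter, of which the monotonic curve is only the upper edge. We have also obtained the optimal energy and velocity thresholds for the loss of entanglement and of Bell violation. Equations (\ref{class}) and (\ref{bellmin}) cover the singlet for any boost direction, and the other Bell states when they are quantized along the boost. Their analogs for other initial spin states remain open.

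\end{document}
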